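# Multiplications on cobar resolutions: an exact criterion and an obstruction to strictness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Libman proved that the cobar resolution $R_K$ of a monoid $K$ is an $A_\infty$-monoid if $K$ has a twist map. We replace this hypothesis by a necessary and sufficient condition. The condition holds for all Mal'cev monads, some of which have no twist map, and for a model of $\Omega^\infty(E\wedge-)$ for every symmetric ring spectrum $E$. We also prove that the Bousfield–Kan resolutions over $\mathbb Z$ and $\mathbb F_2$ admit no strict monad structure, although they are deformation retracts of strict cosimplicial monads.

## 1. Introduction

Let $(K,\eta,\mu)$ be a monoid in a monoidal category $(\mathcal E,\diamond,I)$, for example a monad. Its cobar resolution $R=R_K$ is the cosimplicial object $R^q=K^{\diamond(q+1)}$, with coaugmentation $\eta\colon I\to R$. Cosimplicial objects carry the levelwise monoidal structure and the external mapping spaces recalled in §2. An *$A_\infty$-operad* is a nonsymmetric operad of weakly contractible simplicial sets, arity $0$ included.

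### Previous results

Bousfield and Kan [BK, I.5.6] asserted that completion at a ring is a strict monad, and tried to prove this for $R_K$. The associativity claim was later withdrawn [Bo, 8.9].

The totalization of $R_K$ is known to be a monad up to homotopy [Bo, Li], a topological $A_\infty$-monad [BL2], and a codensity $\infty$-monad [FI]. For the resolution itself, the best result I know is the following.

**Theorem (Bauer–Libman [BL1]).** *There is an $A_\infty$-operad $\mathrm{TW}$, with $\mathrm{TW}(0)=\mathrm{TW}(1)=*$, which acts on $R_K$ whenever $\mathcal E$ is complete and cocomplete and $K$ has a twist map.*

A *twist map* is a map $t\colon KK\to KK$ satisfying
$$\mu\circ t=\mu,\qquad t\circ K\eta=\eta K,\qquad t\circ\eta K=K\eta,$$
$$t\circ\mu K=K\mu\circ tK\circ Kt,\qquad t\circ K\mu=\mu K\circ Kt\circ tK.$$
Their only examples are free module monads, with $t=d^0s^0-1+d^1s^0$. They ask whether $\Omega^\infty(E\wedge -)$ has a twist map, since this would make the Bendersky–Thompson resolution [BT] an $A_\infty$-monad.

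### New results

A map between objects under $I$ is *pointed* if it commutes with the maps from $I$. A *product* on $R$ is any pointed cosimplicial map $m\colon R\diamond R\to R$. It is *unital* if $m(1\diamond\eta)=1=m(\eta\diamond1)$.

Let $\mathcal P(n)\subset\operatorname{map}(R^{\diamond n},R)$ be the operad of pointed maps. Let $\mathcal P^u(n)\subset \mathcal P(n)$ consist of the maps that restrict to the identity on each factor. Thus $\mathcal P^u(0)=\mathcal P^u(1)=*$.

**Theorem A.** *For any monoid $K$ in any monoidal category, the following are equivalent.*

1. *$R_K$ has a product.*
2. *$R_K$ is an algebra over some $A_\infty$-operad.*
3. *Every $\mathcal P(n)$ is contractible.*

*One $A_\infty$-operad acts for all such $K$, and every $A_\infty$-action with unit $\eta$ factors through $\mathcal P$. If $R_K$ has a unital product, then $\mathcal P^u$ is also an $A_\infty$-operad.*

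Thus the twist map is needed only to supply one binary operation. The next theorem supplies it in much greater generality.

Call $K$ *Mal'cev* if the sets $\mathcal E(X,K\diamond Y)$ carry ternary operations $p$, natural in $X$ and $Y$, with
$$p(x,y,y)=x=p(y,y,x).$$
Every monad whose values have a natural group structure is Mal'cev, with $p(x,y,z)=xy^{-1}z$. So is the affine monad used in [BK].

Let $\mathrm{St}$ be Stasheff's operad of barycentrically subdivided associahedra, with strict units. For $n\geq2$, the complex $\mathrm{St}(n)$ is finite of dimension $n-2$. By contrast, [BL1] notes that $\mathrm{TW}(n)$ is infinite-dimensional for $n\ge3$.

**Theorem B.** *If $K$ is Mal'cev, then $\mathrm{St}$ acts on $R_K$ with unit $\eta$. The space of such actions is a contractible Kan complex, and every unital product extends to an action.*

**Theorem C.** *For every symmetric ring spectrum $E$, the derived monad $\Omega^\infty(E\wedge-)$ on pointed simplicial sets has a strict, accessible, Mal'cev model. In this model the Bendersky–Thompson resolution is an $A_\infty$-monad.*

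The last two theorems concern the original claim of Bousfield and Kan.

**Theorem D.** *Let $K$ be an accessible monad on a locally presentable category. Then $R_K$ has a unital product if and only if there are a strict cosimplicial monad $J$ and pointed maps $i\colon R_K\to J$ and $r\colon J\to R_K$ with $ri=1$ and $ir$ externally homotopic to $1$.*

**Theorem E.** *Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z/2k$ with $k\geq1$. Let $L$ be the free $\Lambda$-module monad, or its submonad of affine combinations, on sets or simplicial sets. Then $R_L$ admits no structure of a strict cosimplicial monad.*

Theorem E excludes every product, including those that do not come from a twist map. So "$A_\infty$" cannot be improved to "strict" in Theorems A and B or in [BL1]. The linear analogue behaves differently: the Amitsur complex of any ring is a strict cosimplicial ring [Nu, CC].

I do not decide whether $\Omega^\infty(E\wedge-)$ has an actual twist map, whether Theorem E holds at odd primes, or whether $\operatorname{Tot}R_L$ itself is a strict monad.

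## 2. Conventions

We may assume that $\mathcal E$ is strict monoidal, and we often write $\diamond$ as juxtaposition. For large functor categories we enlarge the universe, as in [BL1].

Let $\Delta_+$ be the category of finite ordered sets, with ordinal sum $*$. The monoid $K$ defines a monoidal functor $A\mapsto K^A$ on $\Delta_+$. Thus $K^\emptyset=I$ and $K^{A*B}=K^AK^B$, and $R$ is the restriction to nonempty sets.

A $k$-simplex of $\operatorname{map}(X,Y)$ is a family of maps $f_\alpha\colon X^A\to Y^A$, indexed by monotone maps $\alpha\colon A\to[k]$ with $A\neq\emptyset$, such that $f_\alpha\theta_*=\theta_*f_{\alpha\theta}$. This is the mapping space of [BL1], written without limits. Composition and $\diamond$ are componentwise.

Equivalently, a map $Z\to\operatorname{map}(X,Y)$ is a family $f_z\colon X^q\to Y^q$, for $z\in Z_q$, with
$$f_z\circ\theta_*=\theta_*\circ f_{\theta^*z}.\tag{1}$$
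A simplex lies in $\mathcal P(n)$ or $\mathcal P^u(n)$ when all its components satisfy the defining condition. Pointed families extend naturally to $A=\emptyset$ by the identity of $I$.

The space $\operatorname{map}(I,Y)$ is discrete. Indeed, a $k$-simplex is determined by its components at the vertices of $[k]$, and each of these equals the composite of $f_{\mathrm{id}}$ with $Y^k\to Y^0$.

## 3. Proof of Theorem A

**(1)⇒(3).** The space $\mathcal P(0)$ is a point, so let $n\ge1$. The following contraction is modelled on that of $\mathrm{TW}(n)$ in [BL1].

Given a product $m$ and $A,B\in\Delta_+$, put
$$\lambda_{A,B}=m^{A*B}\circ(K^AK^BK^A\diamond\eta)\colon K^AK^BK^A\longrightarrow K^AK^B.\tag{2}$$
Define $\Theta^n\colon(K^AK^B)^n\to K^A(K^B)^n$ by
$$\Theta^1=1,\qquad \Theta^n=\bigl(\lambda\diamond(K^B)^{n-1}\bigr)\circ\bigl(K^AK^B\diamond\Theta^{n-1}\bigr).$$
These maps are pointed and natural in $(A,B)$.

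Let $(\alpha,f)$ be a $q$-simplex of $\Delta^1\times\mathcal P(n)$. Put $A=\alpha^{-1}(0)$ and $B=\alpha^{-1}(1)$, and let $f_B$ be the component of $f$ at $B\subset[q]$. The maps
$$H_{(\alpha,f)}=(K^A\diamond f_B)\circ\Theta^n$$
are pointed and satisfy equation (1). They therefore define a homotopy $H\colon\Delta^1\times\mathcal P(n)\to\mathcal P(n)$.

At the vertex $0$ we have $B=\emptyset$, so $H_0$ is constant. At the vertex $1$ we have $A=\emptyset$, so
$$H_1(f)=f\circ(\varepsilon^{\diamond(n-1)}\diamond1),\qquad\text{where }\varepsilon=m(1\diamond\eta).$$
For $n=1$ this contracts $\mathcal P(1)$. In particular $\varepsilon$ is joined to the identity by a path in $\mathcal P(1)$. Hence $H_1$ is homotopic to the identity for every $n$, and $\mathcal P(n)$ is contractible.

**The unital case.** If $m$ is unital, then $\varepsilon=1$ and
$$\lambda\circ(K^AK^B\diamond\eta)=1,\qquad \lambda\circ(\eta\diamond K^A)=K^A\diamond\eta.\tag{3}$$
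Let $\iota_j$ insert units in all factors except the $j$th. Induction on $n$ gives $\Theta^n\iota_j=K^A\diamond\iota_j$, using the first identity of (3) when $j=1$ and the second when $j>1$. So $H$ restricts to a contraction of $\mathcal P^u(n)$.

**(3)⇒(2).** The operad $\mathcal P$ acts by definition.

**(2)⇒(1).** Vertices of arities $0$ and $2$ give maps $u\colon I\to R$ and $m\colon R\diamond R\to R$, with $m(u\diamond1)$ homotopic to the identity. Since $\operatorname{map}(I,R)$ is discrete, $m(u\diamond\eta)=\eta$.

Put $\ell^q=(\mu\circ(u^0\diamond K))\diamond K^q$. These maps commute with the codegeneracies, by associativity, and with $d^i$ for $i>0$. Because $u$ is cosimplicial, $\eta\diamond u^0=u^0\diamond\eta$. It follows that $d^0\ell^q$ and $\ell^{q+1}d^0$ both equal $u^0\diamond K^{q+1}$. Thus $\ell$ is cosimplicial and $\ell\eta=u$. Hence $m(\ell\diamond1)$ is a product.

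**The remaining assertions.** In an $A_\infty$-action with unit $\eta$, the connected space of arity $0$ maps constantly to $\eta$, again by discreteness. Every operation is therefore pointed, and the action factors through $\mathcal P$.

Finally, form the strict monoidal category presented by one object, morphisms $\eta,\mu,m^0,m^1,\dots$, and the equations saying that we have a monoid whose resolution has a product. Its operad $\mathcal P$ is an $A_\infty$-operad, by what we have proved. It acts in every other example through the classifying monoidal functor. ∎

## 4. Proof of Theorem B

Let $K$ be Mal'cev and let $(M,a)$ be a left $K$-module. The formula
$$(f,g,h)\longmapsto a\circ p(\eta_Mf,\eta_Mg,\eta_Mh)$$
defines a Mal'cev operation on $\mathcal E(X,M)$, again written $p$. It is natural in $X$ and for module maps. Each $R^q$ is a left module, and the codegeneracies are module maps.

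We use Moore's filling procedure for simplicial groups twice. *Restriction* means precomposition with the insertion of units.

**Lemma 4.1.** *Let $V$ be a finite ordered set, and let $\Sigma$ be a nonempty family of subsets of $V$ closed under taking subsets. Every family $K^W\to M$, for $W\in\Sigma$, that is compatible with restriction extends to a map $K^V\to M$.*

*Proof.* Adjoin minimal missing subsets one at a time. This reduces us to the case where $\Sigma$ consists of the proper subsets of $V=\{1,\dots,n\}$. Let $\partial_i$ denote restriction away from position $i$. We are given $g_1,\dots,g_n$ with $\partial_ig_j=\partial_{j-1}g_i$ for $i<j$.

For $g\colon K^{n-1}\to M$, let $\sigma_1g=a\circ(K\diamond g)$. For $i>1$, let $\sigma_ig$ multiply the factors in positions $i-1$ and $i$ and then apply $g$. Then $\partial_i\sigma_i=1$, and $\partial_j\sigma_i=\sigma_i\partial_{j-1}$ for $j>i$. Define
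$$h_n=\sigma_ng_n,\qquad h_i=p(h_{i+1},\ \sigma_i\partial_ih_{i+1},\ \sigma_ig_i).$$
We show by descending induction that $\partial_jh_i=g_j$ for $j\ge i$. For $j=i$ this follows from $p(y,y,x)=x$. For $j>i$ it follows from $p(x,y,y)=x$, since
$$\partial_j\sigma_i\partial_ih_{i+1}=\sigma_i\partial_ig_j=\sigma_i\partial_{j-1}g_i=\partial_j\sigma_ig_i.$$
So $h_1$ is the required extension. ∎

Write $\underline n=\{1,\dots,n\}$, and let $\mathcal M(n)=\lim_{S\subsetneq\underline n}\mathcal P(S)$ be the limit along restrictions.

**Proposition 4.2.** *For $n\geq1$, the map $\mathcal P(n)\to\mathcal M(n)$ is a trivial Kan fibration.*

*Proof.* A lifting problem for $Z'\subset Z$ gives compatible families $f_z$ for $z\in Z'$, and $f^S_z$ for $z\in Z$ and $S\subsetneq\underline n$. We construct $f_z=f_z^{\underline n}$ for $z\in Z_q\setminus Z'_q$ by induction on $q$. It suffices to arrange (1) for cofaces and codegeneracies, together with the prescribed restrictions.

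*Cofaces and restrictions.* The source of $f_z$ is $K^{\underline n\times[q]}$, with the lexicographic order. On each proper rectangle $S\times A$, the restriction of $f_z$ is prescribed. It must be $f^S_{z|A}$ followed by $K^A\to K^{[q]}$, or $\eta$ if the rectangle is empty. Intersections of rectangles are rectangles, and the prescriptions agree on them. Lemma 4.1 gives a map $g\colon K^{\underline n\times[q]}\to R^q$ with all these restrictions.

*Codegeneracies.* Let $D$ be the set of $j$ such that $z=s_jz_j$ for some, necessarily unique, $z_j$. For $j\in D$ we need $s^jg=t_j$, where $t_j=f_{z_j}s^j$. Two compatibilities hold.

* The maps $s^jg$ and $t_j$ agree on proper rectangles. This is (1) in lower degrees, together with (1) for the families $f^S$.
* If $k<j$ lie in $D$, then $s^kt_j=s^{j-1}t_k$. Indeed $z_j=s_ky$ and $z_k=s_{j-1}y$ for some $y$, and both sides equal $f_ys^ks^j$.

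Run through $j\in D$ in increasing order, each time replacing $g$ by
$$g'=p(g,\ d^{j+1}s^jg,\ d^{j+1}t_j).$$
By the first compatibility, the restrictions to proper rectangles do not change. Also $s^jg'=p(s^jg,s^jg,t_j)=t_j$. For an earlier index $k\in D$,
$$s^kd^{j+1}s^jg=d^js^{j-1}s^kg=d^js^{j-1}t_k=d^js^kt_j=s^kd^{j+1}t_j,$$
so $s^kg'=s^kg=t_k$. The final map is the required $f_z$. ∎

For $n\ge2$, the space $\mathrm{St}(n)$ is the nerve of the poset of planar rooted trees with $n$ leaves and at least two inputs at each vertex, ordered by edge contraction. It is contractible because the corolla is terminal. We set $\mathrm{St}(0)=\mathrm{St}(1)=*$. Composition is grafting, and the nullary operation deletes a leaf and suppresses any resulting unary vertex [St].

*Proof of Theorem B.* A map from $Z$ to the space of actions is a family of maps $Z\times\mathrm{St}(n)\to\mathcal P(n)$ that respects the identity and composition. We extend such a family from $Z'\subset Z$ to $Z$ by induction on $n$. Arities $0$ and $1$ are forced.

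Let $\partial\mathrm{St}(n)$ consist of the chains whose last tree has an internal edge. Cutting along all these edges writes such a chain as a composite of chains of smaller arity. Define its image to be the corresponding composite in $\mathcal P$. By induction, cutting along any nonempty subset of these edges gives the same value. The definition is therefore compatible with simplicial operators, grafting and leaf deletion.

Leaf deletion also defines a map $Z\times\mathrm{St}(n)\to\mathcal M(n)$. We have lifted it to $\mathcal P(n)$ on
$$(Z\times\partial\mathrm{St}(n))\cup (Z'\times\mathrm{St}(n)).$$
Proposition 4.2 extends the lift, which completes the inductive step.

Taking $(Z,Z')=(\Delta^k,\partial\Delta^k)$ shows that the space of actions is a contractible Kan complex. For $k=0$, the step $n=2$ is exactly the choice of a unital product. ∎

**Example 4.3 (a Mal'cev monad with no twist map).** Let $K$ be the free commutative ring monad on sets, and suppose it has a twist map $t$. For any algebra $(A,a)$, the twist axioms make $Ka\circ t_A$ an algebra structure on $KA$ for which $\eta_A$ is a homomorphism [Be]. Take $A$ to be the zero ring. Then the infinite set $KA=\mathbb Z[x]$ has a ring structure with $0=1$, which is absurd. See [ZM] for related obstructions.

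**Example 4.4 (the condition in Theorem A can fail).** Let $K$ be the finite powerset monad. Its only pointed natural endomorphism is the identity, as one sees using the permutations of a finite set and its map to a point. A product $m$ would therefore give a map $u=m^1\circ(\eta KK\eta)$ with $u\circ K\eta=\eta K$ and $u\circ\eta K=K\eta$.

The argument of Klin and Salamanca [KS] rules this out. Let $z=\{\{1,2\},\{3,4\}\}$. Collapsing the pairs $12|34$ shows that $u(z)$ is nonempty and that each of its members meets both pairs. Collapsing $13|24$ and $14|23$ shows that each member lies within one pair of each of these partitions, and so has at most one element. This is a contradiction.

## 5. Proof of Theorem C

Let $\mathcal N$ be the category of $E$-modules in symmetric spectra of simplicial sets. We use the following standard facts [HSS, §§3 and 5].

* $\mathcal N$ is a locally presentable, cofibrantly generated simplicial model category. Its cofibrations are monomorphisms, and its weak equivalences are the stable equivalences.
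* Stable equivalences between fibrant objects are level equivalences.
* Maps inducing isomorphisms on naive homotopy groups are stable equivalences.
* A map $f$ is a stable equivalence if and only if $f\wedge S^1$ is one.
* Monic stable equivalences are closed under transfinite composition.

An $E$-module $Y$ is a family of pointed sets $Y_{n,q}$ with unary operations: simplicial operators, permutations, and multiplication by simplices of $E$. A group object in $\mathcal N$ is such a family of groups and homomorphisms. In the category $\mathcal G$ of group objects, colimits are therefore computed termwise. The free functor $\mathbb F\colon\mathcal N\to\mathcal G$ is the termwise reduced free group.

**Lemma 5.1.** *The unit $Y\to\mathbb FY$ is a stable equivalence. If $A\to A'$ is a trivial cofibration, then every pushout $G\to G'$ of $\mathbb FA\to\mathbb FA'$ in $\mathcal G$ is a monic stable equivalence.*

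*Proof.* Let $BG\in\mathcal N$ be the levelwise diagonal of the nerve of $G$. The natural map $G\wedge S^1\to BG$ is adjoint, after realization, to a level equivalence $|G|\to\Omega|BG|$. By the suspension isomorphism, it induces an isomorphism on naive homotopy groups. So it is a stable equivalence.

The map $Y\wedge S^1\to B\mathbb FY$ is a level equivalence. This is because a wedge of circles is a classifying space for a free group, and diagonals preserve termwise equivalences. The first claim follows.

Termwise, $G'$ is the free product of $G$ with the free group on $A'\setminus A$. So $G\to G'$ is monic. Since $B$ takes free products to wedges up to equivalence, the map
$$BG\cup_{A\wedge S^1}(A'\wedge S^1)\longrightarrow BG'$$
is a level equivalence. The map from $BG$ to its source is a trivial cofibration. Hence $BG\to BG'$, and therefore $G\to G'$, is a stable equivalence. ∎

Fix a set $\mathcal J$ of generating trivial cofibrations, with $\kappa$-presentable domains. Let $\mathcal N_{\mathcal J}$ be the category of modules $Y$ equipped with a chosen extension of every map $A\to Y$ along every $A\to A'$ in $\mathcal J$. Morphisms preserve the choices. Let $\mathcal G_{\mathcal J}$ be the category of group objects with such choices on the underlying module.

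The forgetful functors to $\mathcal N$ and $\mathcal G$ have left adjoints $\Phi$ and $\Phi'$, given by the construction of Garner and Nikolaus [Ni, §2.1]. At each stage, attach a cell of $\mathcal J$, respectively $\mathbb F\mathcal J$, for each map from a domain that does not factor through an earlier stage. Take colimits at limit stages, and stop at $\kappa$. All transition maps are monic, using Lemma 5.1 in the second case. So each extension problem receives exactly one cell, and the universal property follows by induction on the stages.

Both $Y\to\Phi Y$ and $Y\to\Phi'\mathbb FY$ are stable equivalences with fibrant targets, the second by Lemma 5.1. Composing with the adjunction between $E\wedge-$ and evaluation at level $0$ gives strict monads
$$K_0X=\bigl(\Phi(E\wedge X)\bigr)_0,\qquad KX=\bigl(\Phi'\mathbb F(E\wedge X)\bigr)_0.$$
The first is the usual derived monad $\Omega^\infty(E\wedge-)$, formed with a fibrant replacement monad.

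The forgetful functor $\mathcal G_{\mathcal J}\to\mathcal N_{\mathcal J}$ induces a monad map $K_0\to K$. It is level $0$ of a stable equivalence of fibrant modules, so it is an objectwise weak equivalence. Both monads preserve weak equivalences. Hence $R_{K_0}\to R_K$ is a weak equivalence in every cosimplicial degree.

The monad $K$ is accessible, since the right adjoints involved preserve $\kappa$-filtered colimits. It takes values in simplicial groups, so it is Mal'cev and Theorem B applies. ∎

## 6. Proof of Theorem D

Given $J$, $i$ and $r$, the map $r\circ\mu_J\circ(i\diamond i)$ is a unital product. For the converse we use an analogue of James's reduced product [Ja].

A *$K^A$-action* on an object or endofunctor $Y$ will mean a map $K^AY\to Y$ for which the unit acts as the identity. No associativity is required. For an accessible pointed endofunctor of a locally presentable category, free actions exist [Ke].

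Let $J^A$ be the monad of free $K^A$-actions. Restriction of actions makes $A\mapsto J^A$ a functor from $\Delta_+$ to monads, with $J^\emptyset=I$. Acting on the unit gives a natural pointed map $i\colon K^A\to J^A$.

Let $m$ be a unital product, and define $\lambda$ by (2). By (3), the composite
$$K^AK^BK^AJ^B\xrightarrow{\ \lambda J^B\ }K^AK^BJ^B\longrightarrow K^AJ^B$$
is a $K^{A*B}$-action. Freeness gives a unique pointed, action-preserving map
$$\psi_{A,B}\colon J^{A*B}\to K^AJ^B.$$
It is natural in $(A,B)$. Indeed, for $(A',B')\to(A,B)$, both composites $J^{A'*B'}\to K^AJ^B$ are pointed and preserve the $K^{A'*B'}$-action, so they agree.

Put $r=\psi_{-,\emptyset}\colon J\to R$. Then $ri=m(1\diamond\eta)=1$. The composites
$$J^{A*B}\xrightarrow{\ \psi\ }K^AJ^B\longrightarrow J^{A*B}J^{A*B}\xrightarrow{\ \mu_J\ }J^{A*B}$$
are natural in $(A,B)$, so they form an edge of $\operatorname{map}(J,J)$. For $B=\emptyset$ the composite is $ir$, and for $A=\emptyset$ it is the identity. ∎

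**Corollary 6.1.** *For every ring, the Bousfield–Kan completion is a natural deformation retract of a strict monad on simplicial sets. Its Tot tower is a levelwise retract of a tower of strict monads.*

*Proof.* Apply Theorems B and D on sets, and extend degreewise to simplicial sets. The $J^q$ become simplicially enriched monads. Their Kleisli categories form a cosimplicial simplicial category with fixed objects and mapping spaces $\operatorname{Map}(X,J^qY)$.

For $s\le\infty$, the functor $\operatorname{Tot}_s$ preserves products and commutes with $\operatorname{Map}(X,-)$. Applying it to these mapping spaces therefore gives the Kleisli category of a strict monad $\operatorname{Tot}_sJ$, compatibly in $s$. The maps $i$ and $r$ give the retractions. Finally, $\operatorname{Tot}$ takes external homotopies naturally to simplicial homotopies [Bo, §2]. ∎

## 7. Proof of Theorem E

We attach an invariant in $\mathbb F_2$ to each product. Theorem A will show that it is always $1$, whereas strict associativity would force it to be $0$.

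### 7.1. Setup

Restricting to discrete simplicial sets reduces us to monads on sets. Suppose that $T=R_L$ is a strict cosimplicial monad with multiplication $m_T$. In degree $0$ its unit has the form $x\mapsto\ell x$ with $\ell\in\Lambda$. Compatibility with cofaces gives $[\ell x]=\ell[x]$, so $\ell=1$ and the unit is $\eta$.

Lift all these monads to pointed sets, with base point $\eta(*)$. In this section put
$$KX=\Lambda X/\Lambda *,\qquad R=R_K.$$
The quotient map $L\to K$ is a map of monads on pointed sets, and it is an isomorphism on the affine submonad. So $R$ is a cosimplicial retract of $T$. We regard $R$ as contained in $T$, and write $\rho\colon T\to R$ for the retraction.

For a functor $G$ on pointed sets and a finite set $S$, write $G(S)=G(S\sqcup\{*\})$ and $G(r)=G(\{x_1,\dots,x_r\})$. For $w\in G(r)$ and $y_1,\dots,y_r\in Y$, let $w\langle y_1,\dots,y_r\rangle\in GY$ be the image of $w$ under $x_i\mapsto y_i$.

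To *kill* a variable is to send it to $*$. Call $w$ *absorbing* if killing any one variable sends $w$ to the base point.

Suppose that $G$ takes values in abelian groups, pointed by zero. Call $w\in G(r)$ *negligible* if it is a sum of elements $\pi_*w'$, where $w'\in G(s)$ is absorbing, $s>r$, and $\pi$ is a surjection of variables. Write $\equiv$ for congruence modulo negligible elements. These notions apply to each $R^q$. They also apply to $T^1$, after translating its group structure in the linear case so that the base point is zero.

For $y,y'$ in a module, put $\kappa(y,y')=[y+y']-[y]-[y']$. Define
$$c=\kappa(x_1,x_2)\in R^1(2),\qquad a=d^2c,\quad b=d^0c,\quad e=d^1c\ \in R^2(2).$$
All four elements are absorbing and symmetric.

**Lemma 7.1.** *We have $e\equiv a+b$. Every absorbing $\phi\in T^1(3)$ satisfies $\sigma\phi\equiv\phi$ for all $\sigma\in\Sigma_3$.*

*Proof.* With $u=[x_1]$ and $v=[x_2]$, we have
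$$a=\kappa(u,v),\qquad b=[c],\qquad e=[u+v+c]-[u]-[v].$$
So $e-a-b=\kappa(u+v,c)$. Put $c'=c\langle x_3,x_4\rangle$. Then $e-a-b$ is obtained by identifying variables in
$$\kappa(u,c')+\kappa(v,c')+\bigl(\kappa(u+v,c')-\kappa(u,c')-\kappa(v,c')\bigr).$$
The three summands are absorbing in three, three and four variables respectively. This proves the first claim.

In the linear case, $T^1(3)$ is the group ring over $\Lambda$ of $\Lambda *\oplus\bigoplus_i\Lambda(x_i-*)$. It is a tensor product of four group rings, and killing $x_i$ applies the augmentation to the corresponding factor. Since $\Lambda$ is cyclic, the augmentation ideal of that factor is generated by $\xi_i=[x_i-*]-[0]$. After subtracting the base point, an absorbing element therefore has the form
$$\xi_1\xi_2\xi_3\Bigl(f_0+\sum_{i=1}^3\xi_if_i\Bigr),\qquad f_0\in\Lambda[\Lambda *].$$
The first term is symmetric. The term with $f_i$ is negligible, being the image of $\xi_1\xi_2\xi_3\xi_4f_i$ under $x_4\mapsto x_i$.

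In the affine case, $T^1(3)=R^1(3)$ is the augmentation ideal of $\Lambda[\Lambda^3]$. The same argument applies, with $f_0\in\Lambda$. ∎

### 7.2. A functional

For $y=\sum_v n_v[v]\in R^1(S)$, where $v=\sum_i v_ix_i$, and for $i\ne j$, put
$$y_{ij}=\sum_vn_vv_iv_j \pmod 2.$$
Let $F\colon R^2(4)\to\mathbb F_2$ be the additive map with
$$F[y]=y_{12}y_{34}+y_{13}y_{24}.$$
It has three properties.

**(F1)** *For $\tau=(13)(24)$ and $\omega=(123)$, we have $F\tau=F$ and $F+F\omega+F\omega^2=0$.*

Indeed, $\tau$ fixes the three pairings of four letters, and $\omega$ permutes them cyclically.

**(F2)** *Let $\pi\colon S\to\{x_1,\dots,x_4\}$ be a map and $w\in R^2(S)$. Then $F(\pi_*w)=\sum_UF(\pi_{U*}w)$. Here $U$ runs over the transversals of the four fibres, and $\pi_U$ agrees with $\pi$ on $U$ and kills the other variables.*

To see this for $w=[y]$, expand the two products using $(\pi_*y)_{ij}=\sum_{k\mapsto i,\ l\mapsto j}y_{kl}$.

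**(F3)** *If $y\in R^1(4)$ is absorbing, then $F(d^iy)=0$ for $i=0,1,2$.*

Killing a third variable does not change $y_{jk}$, so all $y_{jk}$ vanish and $F(d^0y)=F[y]=0$. The maps $d^1$ and $d^2$ are additive, and on generators
$$F(d^1[v])=2v_1v_2v_3v_4=0,\qquad F(d^2[v])=F\Bigl[\sum_i v_i[x_i]\Bigr]=0.$$

The next lemma shows that $F$ makes natural composites multilinear, even when the maps involved are not linear.

**Lemma 7.2.** *Let $G$ be a functor from pointed sets to abelian groups, and let $H$ be an endofunctor of pointed sets. Write $\{x_1,\dots,x_4\}=S_0\sqcup\dots\sqcup S_r$ with $S_1,\dots,S_r$ nonempty, and let $y_i\in H(S_i)$ be absorbing for $1\le i\le r$. Let $\Psi\colon GH(S)\to R^2(S\sqcup S_0)$ preserve base points and be natural in the pointed set $S\sqcup\{*\}$. Then*
$$w\longmapsto F\Psi\bigl(w\langle y_1,\dots,y_r\rangle\bigr)$$
*is additive on absorbing elements of $G(r)$ and vanishes on negligible ones.*

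*Proof.* Let $w=\sum_\nu\pi_{\nu*}w_\nu$, with each $w_\nu$ absorbing and each $\pi_\nu$ surjective. In the $k$th argument of $w_\nu$, place a copy of $y_{\pi_\nu(k)}$ written in fresh variables. Let $Y_\nu$ be the set of variables used in the $\nu$th term, and let $\tilde w\in GH(\coprod_\nu Y_\nu)$ be the sum of the terms. Folding the copies together sends $\tilde w$ to $w\langle y_1,\dots,y_r\rangle$.

Apply (F2) to $\Psi\tilde w$. Every transversal has four elements and contains $S_0$. It kills the $\nu$th term unless it contains $Y_\nu$. By counting, that happens exactly when $\pi_\nu$ is bijective and the transversal is $Y_\nu\sqcup S_0$. In that case all the other terms are killed. Hence
$$F\Psi\bigl(w\langle y_1,\dots,y_r\rangle\bigr)=\sum_{\pi_\nu\text{ bijective}}F\Psi\bigl((\pi_{\nu*}w_\nu)\langle y_1,\dots,y_r\rangle\bigr).$$
Both assertions follow. ∎

We apply the lemma to tree-shaped expressions in absorbing elements, in which each $x_i$ occurs once. For a given vertex, the $y_i$ are its inputs and $\Psi$ is the rest of the expression. This $\Psi$ preserves base points because the other labels are absorbing. So the value of $F$ is additive in each label, and depends on each label only modulo negligible elements.

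### 7.3. The invariant is always 1

Write $w\{w',w''\}=w\langle w'\langle x_1,x_2\rangle,w''\langle x_3,x_4\rangle\rangle$, and put
$$g=a\{b,b\}\in(R\diamond R)^2(4).$$

**Proposition 7.3.** *Every product $m$ on $R$ satisfies $F(m^2g)=1$.*

*Proof.* First take the twist product of [BL1] for the free module monad, transported to the retract $R$. In degree $2$ it sorts the word $012012$ using three twists, and then multiplies equal labels. Each of the three twists involves the third or fourth letter. If these two letters are units, the twist axioms remove all three twists. Hence $m^2\circ(d^2\diamond d^0)=K\mu K$, and
$$m^2g=\kappa\bigl(c\langle x_1,x_2\rangle,c\langle x_3,x_4\rangle\bigr).$$
The only nonzero coordinate $y_{ij}$ of $y=c\langle x_1,x_2\rangle$ is $y_{12}=1$, and similarly for $c\langle x_3,x_4\rangle$. So $F(m^2g)=1$ for this product.

By Theorem A, $\mathcal P(2)$ is connected. It remains to compare the two ends $m_0,m_1$ of an edge $h$. Apply the free $\mathbb F_2$-vector space functor. The usual prism formula gives a cochain homotopy between $m_0$ and $m_1$. It is the sum of the maps $D_j=s^jh_{\alpha_j}$, where $\alpha_j$ has $j+1$ zeros, and each $D_j$ is a natural transformation of functors on pointed sets. Thus
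$$F(m_0^2g)+F(m_1^2g)=\sum_{j=0}^1\sum_{i=0}^2F(d^iD_jg)+\sum_{j=0}^2\sum_{i=0}^3F(D_jd^ig).$$
The first sum vanishes by (F3), because $D_jg$ is absorbing.

By the cosimplicial identities, $d^0g,\dots,d^3g$ are the images under $d^3\diamond d^0\colon R^2R^2\to R^3R^3$ of
$$b\{b,b\},\qquad e\{b,b\},\qquad a\{e,e\},\qquad a\{a,a\}.$$
Fix $j$ and put $\Gamma(w;w',w'')=FD_j(d^3\diamond d^0)(w\{w',w''\})$. By Lemmas 7.1 and 7.2, $\Gamma$ is trilinear and we may replace $e$ by $a+b$. Therefore
$$\sum_{i=0}^3F(D_jd^ig)=\Gamma(a;a,b)+\Gamma(a;b,a).$$
This is zero, because $a$ is symmetric and $F\tau=F$. ∎

### 7.4. Associativity forces the invariant to be 0

An element $w\in T^q(r)$ defines an operation on each $T^qX$ by
$$w(y_1,\dots,y_r)=m_T\bigl(w\langle y_1,\dots,y_r\rangle\bigr).$$
Strict associativity says that these operations compose by substitution. For $w,w',w''\in\{a,b,e\}$, put
$$\begin{aligned}
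\beta(w,w',w'')&=F\rho\bigl(w(w'(w''(x_1,x_2),x_3),x_4)\bigr),\\
\gamma(w;w',w'')&=F\rho\bigl(w(w'(x_1,x_2),w''(x_3,x_4))\bigr).
\end{aligned}$$
By Lemmas 7.1 and 7.2, both functions are trilinear, with $e$ acting as $a+b$. By (F1), $\gamma$ is symmetric in its last two arguments. The restriction of $\rho m_T$ to $R\diamond R$ is a product, so Proposition 7.3 gives
$$\gamma(a;b,b)=1.\tag{4}$$

Let $\phi=c(c(x_1,x_2),x_3)\in T^1(3)$. It is absorbing, so it is symmetric modulo negligible elements by Lemma 7.1. Each $d^i\colon T^1\to T^2$ is a monad map. Hence, for $h=d^ic\in\{a,b,e\}$,
$$h(h(y_1,y_2),y_3)=(d^i\phi)(y_1,y_2,y_3).$$
By Lemma 7.2 with $G=T^1$, permuting these three arguments does not change the value of $F\rho$ on our expressions. This has two consequences.

First, $F\rho$ takes the same value on $w(h(h(x_1,x_2),x_3),x_4)$ and on its translates by $\omega$ and $\omega^2$. By (F1) these three values sum to zero. Thus
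$$\beta(w,h,h)=0.\tag{5}$$

Second, $F\rho$ takes the same value on $h(h(w(x_1,x_2),x_3),x_4)$ and on $h(h(x_3,x_4),w(x_1,x_2))$. Using $F\tau=F$, we obtain
$$\beta(h,h,w)=\gamma(h;h,w).\tag{6}$$

Take $w=b$, and sum each of (5) and (6) over $h=a,b,e$. This gives
$$\beta(b,a,b)=\beta(b,b,a),$$
$$\gamma(a;b,b)+\gamma(b;a,b)=\beta(a,b,b)+\beta(b,a,b).$$
Now $\beta(a,b,b)=0$ by (5), while
$$\gamma(b;a,b)=\gamma(b;b,a)=\beta(b,b,a)=\beta(b,a,b).$$
Hence $\gamma(a;b,b)=0$, contradicting (4). This proves Theorem E. ∎
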